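\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\ortho}{\textsc{$b$-Orthogonal Planarity}}
\newcommand{\rpt}{\textsc{Rectilinear Planarity}}
\newcommand{\skel}{\mathrm{skel}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}
\title{Bend-Minimum Orthogonal Planarity in Subexponential Parameterized Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Orthogonal Planarity in Subexponential Parameterized Time}
\institute{}
\maketitle

\begin{abstract}
Deciding whether a graph has a planar orthogonal drawing with at most $b$ bends is NP-complete. Di Giacomo et al.\ (2023) solved this problem in $2^{O(p\log p)}n^{O(1)}$ time, where $p=k+b$ and $k$ is the number of vertices of degree at most two. They conjectured that it is W[1]-hard for the parameter $k$ alone. We give a deterministic algorithm that runs in $2^{O(\sqrt p\log^2p)}n^{O(1)}$ time, and in $2^{O(\sqrt k\log k)}n^{O(1)}$ time for rectilinear planarity testing. Under the Exponential Time Hypothesis, both exponents are optimal up to their logarithmic factors. We also prove the conjecture in a stronger form: the problem is NP-complete for $k=0$.
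\end{abstract}

\section{Introduction}
In a \emph{planar orthogonal drawing}, vertices are points and edges are non-crossing chains of horizontal and vertical segments. Only planar \emph{4-graphs}, those of maximum degree at most four, have such drawings. The \ortho{} problem asks whether a given $n$-vertex planar 4-graph has one with at most $b$ bends in total, and \rpt{} is the case $b=0$. For a fixed embedding, the number of bends is minimized by a min-cost flow computation~\cite{Tam}. If the embedding is free, already \rpt{} is NP-complete~\cite{GT}.

Several parameters have been studied. The problem is in XP for treewidth~\cite{DLM}, but it is W[1]-hard for that parameter~\cite{Jan}. For biconnected graphs it is fixed-parameter tractable in the number of degree-4 vertices~\cite{DL}; see also~\cite{BLR,Ort}. Let $k$ be the number of vertices of degree at most two, and let $p=k+b$. Di Giacomo, Didimo, Liotta, Montecchiani, and Ortali~\cite{DDLMO} gave a $2^{O(p\log p)}n^{O(1)}$-time algorithm, which to our knowledge is the fastest known for this parameter. They conjectured that \ortho{} is at least W[1]-hard when parameterized by $k$ alone.

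\medskip\noindent\textbf{Contribution.}
We determine the optimal exponent up to logarithmic factors, and we settle the conjecture.
\begin{itemize}
\item \ortho{} is solvable in $2^{O(\sqrt p\log^2p)}n^{O(1)}$ time (Theorem~\ref{th:general}), and \rpt{} in $2^{O(\sqrt k\log k)}n^{O(1)}$ time (Corollary~\ref{co:rect}). Both algorithms are deterministic.
\item Under the Exponential Time Hypothesis (ETH), $2^{o(\sqrt p)}n^{O(1)}$ time is impossible, even if $b=0$, and even if $k=0$. Moreover, the case $k=0$ is NP-complete (Theorem~\ref{th:lower}).
\end{itemize}

The outer layer of the algorithm is the dynamic program on SPQR-trees of~\cite{DLV,BLR,DDLMO}. The exponential cost in~\cite{DDLMO} comes from trying every combination of shapes for the children of a rigid component. We treat this step as a planar min-cost flow problem with $O(p)$ non-convex edges, and solve it in two stages.

First, we shrink the network to size $p^{O(1)}$. This stage is modeled on the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW}, recently derandomized by Koana and Kumabe~\cite{KK}. Since we must preserve costs and planarity, we give a direct proof, which uses the planar isolation weights of~\cite{TV}.

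Second, we partition an optimal flow into $O(p)$ connected \emph{tiles} with short descriptions, and guess the tiles of a balanced separator. Guessing a separator of a structure defined by the unknown solution is the strategy of Marx and Pilipczuk~\cite{MP}, and for $b=0$ our tiles are a directed variant of their Voronoi construction. Bends break that construction, because shortest paths can take shortcuts through bent edges whose positions are unknown. We therefore cut recursively along shortest paths, in the manner of~\cite{LT,Tho}, and bound how often the optimal flow fails to be tight on these paths.

We do not close the logarithmic gap. Whether $2^{O(\sqrt p)}n^{O(1)}$ time is achievable remains open, also for $b=0$.

\section{Preliminaries}\label{se:prelim}
The graphs to be drawn are simple planar 4-graphs. Logarithms are binary, and parameters that occur in running times are taken to be at least $2$.

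\smallskip\noindent{\bf Orthogonal Representations.}
We measure angles in units of $90^\circ$. A \emph{corner} of a plane graph is an occurrence of a vertex on the boundary walk of a face. An \emph{(orthogonal) representation} of a connected plane graph gives each corner an angle $\alpha\in\{1,2,3,4\}$, and gives each edge, directed arbitrarily, an integer $r$. The corner \emph{contributes} $2-\alpha$ to its face. The edge has $|r|$ bends, and contributes $r$ to the face on its left and $-r$ to the face on its right. Two conditions are required:
\begin{itemize}
\item[(H1)] the angles around each vertex sum to $4$;
\item[(H2)] the contributions sum to $4$ in each internal face and to $-4$ in the external face.
\end{itemize}
Tamassia~\cite{Tam} proved that every planar orthogonal drawing yields a representation, where $r$ counts left turns minus right turns. Conversely, every representation can be drawn in polynomial time with $\sum|r|$ bends. Hence it suffices to work with representations.

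\smallskip\noindent{\bf SPQR-trees.}
Let $G$ be biconnected, with a chosen \emph{reference edge}. Its SPQR-tree~\cite{DT}, rooted at that edge, has $O(n)$ nodes and is computable in polynomial time. Each non-root node $\nu$ has a \emph{pertinent graph} $G_\nu\subseteq G$ with two \emph{poles} $u,v$, such that $G_\nu+uv$ is biconnected. The child of the root represents $G$ minus the reference edge. For a Q-node, $G_\nu$ is a single edge. For any other node, $G_\nu$ arises from a graph $\skel^-(\nu)$ by substituting the pertinent graphs of the children for its edges. This graph is one of the following:
\begin{itemize}
\item a path of two edges (S-node; longer series are split);
\item a bundle of two or three edges (P-node);
\item a graph that becomes a triconnected graph $\skel(\nu)$ when the edge $uv$ is added (R-node).
\end{itemize}
The embeddings of $G$ with the reference edge on the external face are obtained by embedding each $\skel^-(\nu)$ with its poles on the external face. There are at most six choices per node, and the rest of $G$ always lies in the external face of $G_\nu$.

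\smallskip\noindent{\bf Planar separators.}
A planar graph with $h$ vertices and non-negative vertex weights has a set of $O(\sqrt h)$ vertices whose removal leaves no component with more than $2/3$ of the total weight~\cite{LT}.

\section{The Flow Problem}\label{se:flow}
A \emph{network} $N$ is a directed plane multigraph with an integer demand at each node and a cost function $c_e:\mathbb Z\to\mathbb Z_{\ge0}\cup\{\infty\}$ on each edge $e$. Every edge is of one of two kinds:
\begin{itemize}
\item \emph{regular}: $c_e$ is convex and has a zero;
\item \emph{special}: $c_e(z)>|z|$ for all $z$.
\end{itemize}
A \emph{flow} $x$ assigns an integer, possibly negative, to each edge, so that inflow minus outflow equals the demand at every node. Its cost is $c(x)=\sum_ec_e(x_e)$. The network is \emph{plain} if its regular costs take only the values $0$ and $\infty$. It has \emph{size} $m$ if $m$ bounds the numbers of nodes and edges, the absolute values of the demands, and every $|z|$ with $c_e(z)<\infty$. We look for an optimal flow, provided that its cost is at most a given integer $p$.

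If all costs are convex, an optimal flow is found in polynomial time by splitting the edges into unit-capacity arcs. Let $\bar c$ be obtained from $c$ by replacing every special cost with $|z|$ (for $|z|\le m$). A flow $g$ that is optimal for $\bar c$ is a \emph{base flow}. We can reject if there is no flow with $\bar c(g)\le p$, or if there are more than $p$ special edges.

The first lemma is proved in Appendix~\ref{se:app}.

\begin{lemma}\label{le:kernel}
In time polynomial in $m+p$, one can either conclude that $N$ has no flow of cost at most $p$, or build a loopless network $N'$ of size $p^{O(1)}$ and maximum degree three with the following properties. It has a flow of cost at most $p$ if and only if $N$ has one. In that case, an optimal flow of $N'$ yields an optimal flow of $N$ in polynomial time. If $N$ is plain, so is $N'$.
\end{lemma}

In Lemmas~\ref{le:slack}--\ref{le:plain}, $N$ is a connected loopless network of size $m$ and maximum degree three. It has a special edge and a flow of cost at most $p$, where $p\ge2$, and $g$ is a fixed base flow.

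\smallskip\noindent{\bf Slack.}
Each edge $e$ is crossed by two opposite arcs of the dual graph, called \emph{darts}. For such a dart $d$, put $x(d)=x_e$ if $e$ passes from the left of $d$ to its right, and $x(d)=-x_e$ otherwise. Let $c_d$ be $c_e$ written as a function of $x(d)$. By planar duality (see~\cite{KNK}), the equations
\[x(d)-g(d)=\pi(\head\,d)-\pi(\tail\,d)\]
define a bijection between flows $x$ and integer functions $\pi$ on the faces that vanish on the external face. \emph{From now on, $x$ is an optimal flow that maximizes the sum of the values of $\pi$.}

If $e$ is special, let $\ell(d)=g(d)$. If $e$ is regular, let $\ell(d)=\max\{g(d),z_d\}$, where $z_d$ is the largest zero of $c_d$. Define the \emph{slack} of $d$ and the \emph{load} of $e$ by
\[\sigma(d)=\ell(d)-x(d),\qquad \lambda(e)=c_e(x_e)+\bar c_e(g_e).\]
Write $\lambda(R)$ for the total load of the edges of a subgraph $R$. Then $\lambda(N)\le2p$, and every special edge has positive load.

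\begin{lemma}\label{le:slack}
(a) If a dart $d$ crosses $e$, then $\sigma(d)\ge-\lambda(e)$. (b) Every face can be reached from the external face by a dual path on which each dart $d$, crossing an edge $e$, satisfies $\sigma(d)\le\lambda(e)$.
\end{lemma}
\begin{proof}
If $e$ is special, then $|\sigma(d)|\le|g_e|+|x_e|\le\lambda(e)$. If $e$ is regular, convexity and integrality give $c_d(z)\ge z-z_d$ for all $z$. Hence $\sigma(d)\ge z_d-x(d)\ge-c_e(x_e)$, which proves (a). The same inequality gives $\ell(d)\le z_d+c_e(g_e)$.

So $\sigma(d)>\lambda(e)$ implies that $e$ is regular and $x(d)<z_d$. In that case, increasing $x(d)$ by one does not increase the cost of $e$. Suppose that (b) fails, and add one to $\pi$ on all unreachable faces. This adds one to $x(d)$ for the darts $d$ that enter this set of faces, and changes no other edge. All these darts have $\sigma(d)>\lambda(e)$. The new flow is therefore optimal, contrary to the choice of $x$. \qed
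\end{proof}

Number the darts, and give the $i$-th dart $d$ the length $(\ell(d)-g(d),2^i)$, compared lexicographically. These lengths are positive and independent of $x$, and they make shortest paths unique. Since $\sigma(d)=\ell(d)-g(d)+\pi(\tail\,d)-\pi(\head\,d)$, we have:
\begin{itemize}
\item[$(*)$] In every subgraph of the dual, the lengths $(\sigma(d),2^i)$ make all cycles positive. The shortest path that they define between two given faces is unique, and it can be computed without knowing $x$.
\end{itemize}

\smallskip\noindent{\bf Regions.}
A \emph{region} is a connected subgraph $R$ of $N$ whose internal faces are all faces of $N$. We root its dual $R^*$ at the external face of $R$. The darts of $R^*$ are identified with the darts that cross edges of $R$.

\begin{lemma}\label{le:cut}
Let $R$ be a region with non-negative node weights. There are a node $v$ and at most three paths in $R^*$, starting at the root, such that:
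\begin{itemize}
\item[(i)] deleting the edges at $v$ and the edges crossed by the paths splits $R$ into $\{v\}$ and at most three other regions, each of which has at most half of the total weight;
\item[(ii)] each path can be computed from $R$, its first dart, and its last face;
\item[(iii)] each path has at most $3\lambda(R)$ darts of non-zero slack.
\end{itemize}
\end{lemma}
\begin{proof}
Discard the darts that enter the root of $R^*$. Let $F$ be the shortest-path tree from the root for the lengths $(\sigma(d),2^i)$; it exists by $(*)$. The edges of $R$ not crossed by $F$ form a spanning tree $Y$ of $R$. Choose $v$ so that each component of $Y-v$ has at most half of the weight. Take the paths of $F$ to the internal faces of $R$ incident to $v$.

(i) The only deleted edges of $Y$ are those at $v$. An edge $e$ between two components of $Y-v$ closes, with $Y$, a cycle through $v$. This cycle encloses a face incident to $v$. The path of $F$ to that face crosses the cycle, and it can do so only at $e$. So $e$ is deleted. Thus the new components have the same node sets as $\{v\}$ and the components of $Y-v$.

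The duals of the deleted edges form a connected subgraph of $R^*$ that contains the root. Hence no remaining cycle encloses a deleted edge, and the new components are regions.

(ii) After its first dart, the path is a shortest path in the subgraph of the dual induced by the internal faces of $R$. Apply $(*)$.

(iii) Let the path end at the face $\varphi$. Take a simple path to $\varphi$ as in Lemma~\ref{le:slack}(b), and keep its suffix from the last face that is not an internal face of $R$. This suffix is a path from the root of $R^*$ with total slack at most $\lambda(R)$. So our path also has total slack at most $\lambda(R)$. Its negative slacks sum to at least $-\lambda(R)$ by Lemma~\ref{le:slack}(a), and hence its positive slacks sum to at most $2\lambda(R)$. Since slacks are integers, (iii) follows. \qed
\end{proof}

\smallskip\noindent{\bf Tiles.}
A \emph{tile} is a connected subgraph $R$ without special edges, together with an integer value for each \emph{boundary edge}, that is, each edge not in $R$ with an endpoint in $R$. A \emph{tiling} is a set of tiles whose node sets partition $N$ and whose values all agree with $x$.

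\begin{lemma}\label{le:tiling}
In $m^{O(\log p)}$ time one can list a family of tiles that contains a tiling with $O(p)$ tiles.
\end{lemma}
\begin{proof}
We construct a tiling from $x$ by repeated \emph{cuts} as in Lemma~\ref{le:cut}, starting with the region $N$, and then show that its tiles have short descriptions. An edge is \emph{exceptional} if a path of some cut crosses it by a dart of non-zero slack.

\smallskip\noindent\textsf{First phase.} We cut every region $R$ with $\lambda(R)>0$, using the node weights obtained by moving the load of each edge of $R$ to its tail. Each new region has load at most $\lambda(R)/2$, so this phase has $O(\log p)$ levels. The regions that are cut and have load in $[2^i,2^{i+1})$ are pairwise disjoint. Thus there are at most $2p/2^i$ of them, and $O(p)$ cuts in total. A cut of $R$ creates at most $9\lambda(R)$ exceptional edges. This gives at most $18p$ per level and $O(p\log p)$ in total.

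\smallskip\noindent\textsf{Second phase.} All regions now have load zero. So they contain no special edge, and further cuts create no exceptional edge. Weight each node by its number of incident exceptional edges, and let $q=3+\lceil\log p\rceil$. We cut every region of weight greater than $q$, repeatedly. A single node has weight at most $3\le q$, and every other new region has at most half the weight of its parent. So there are again $O(\log p)$ levels. At most $O(p\log p)/2^i$ of the regions that are cut have weight in $[2^i,2^{i+1})$. Summing over all $i$ with $2^{i+1}>q$ gives $O(p)$ cuts.

The $O(p)$ final regions, with the values of $x$ on their boundary edges, form a tiling.

\smallskip\noindent\textsf{Descriptions.} Let $R$ be a final region. For each of the $O(\log p)$ cuts that lead to $R$, we record:
\begin{itemize}
\item the node $v$ and the values of $x$ on the edges at $v$;
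\item the first dart and the last face of each path;
\item a node of the region in which we continue.
\end{itemize}
By Lemma~\ref{le:cut}(ii), these data determine all the paths in turn, and hence $R$. We also record the at most $q$ exceptional boundary edges of $R$ and their values. A boundary edge whose value has not been recorded is crossed by a dart $d$ of one of the paths with $\sigma(d)=0$, so its value is given by $x(d)=\ell(d)$.

The description has $O(\log p)$ items, each with $O(m)$ possible values, and it can be decoded in polynomial time. We decode all such lists and keep those that give tiles. \qed
\end{proof}

\begin{lemma}\label{le:plain}
If $N$ is plain, the family of Lemma~\ref{le:tiling} can be listed in $m^{O(1)}$ time.
\end{lemma}
\begin{proof}
Regular edges now have load zero. The \emph{sources} are the external face and the faces incident to special edges; there are at most $2p+1$. By Lemma~\ref{le:slack}, darts crossing regular edges have non-negative slack, and every face is reached from a source by such darts of slack zero. Let $F$ be the shortest-path forest from the set of sources, using only darts that cross regular edges and the lengths $(\sigma(d),2^i)$. All darts of $F$ have slack zero. By $(*)$, each path of $F$ can be computed from its two ends.

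The edges not crossed by $F$ form a connected spanning subgraph $Y$ of $N$. It contains all special edges and has one face per source. Obtain $Y'$ from $Y$ by repeatedly deleting degree-1 nodes that are not endpoints of special edges. Then $Y'$ has at most $2p$ leaves and at most $2p+1$ faces, so it has $O(p)$ nodes of degree three. Let $V_0$ consist of these nodes and the endpoints of the special edges.

Each node of $V_0$ forms a tile by itself. There are at most $3|V_0|$ components $K$ of $Y-V_0$. Each meets $Y'$ in a path or not at all, so it is joined to $V_0$ by at most two edges of $Y$, its \emph{attachments}. Consider the at most four paths of $F$ from a source to a face incident to an attachment of $K$. We claim that they cross every other edge $e$ with exactly one endpoint in $K$.

Such an edge is crossed by a dart $d$ of $F$. Let $\Phi$ be the set of faces in the subtree below $d$. The edges with exactly one side in $\Phi$ form a subgraph with even degrees, which consists of $e$ and edges of $Y$. An even number of its edges leave $K$, so it contains an attachment. This attachment is incident to a face of $\Phi$, and the path to that face uses $d$. This proves the claim.

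Deleting the attachments and the edges crossed by these paths thus leaves a component with the same nodes as $K$. It has no special edge. As a tile, it is described by the attachments with their values, the ends of the paths, and one node. Hence we have a tiling with $O(p)$ tiles, each described by $O(1)$ items. \qed
\end{proof}

\begin{theorem}\label{th:flow}
Given a network of size $m$ and an integer $p$, one can decide in $2^{O(\sqrt p\log^2p)}m^{O(1)}$ time whether it has a flow of cost at most $p$, and if so find an optimal flow. For plain networks, $2^{O(\sqrt p\log p)}m^{O(1)}$ time suffices.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:kernel} once, obtaining size $m'=p^{O(1)}$. Then run the following procedure on each component, with \emph{budget} $j=p$.

If there is at most one special edge, solve the instance in polynomial time, whatever the budget, by trying all values of that edge. Otherwise compute a base flow $g$. Fail if none exists, if $\bar c(g)>j$, or if there are more than $j$ special edges. List the family of Lemma~\ref{le:tiling} (Lemma~\ref{le:plain} if the network is plain) with $j$ in place of $p$. For every set of $O(\sqrt j)$ listed tiles with consistent values, do the following:
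\begin{enumerate}
\item fix the given values on their boundary edges;
\item delete these edges and update the demands;
\item recurse on each component with budget $\lfloor2j/3\rfloor$.
\end{enumerate}
Return the cheapest flow assembled in this way, if there is one.

\smallskip\noindent\textsf{Correctness.} Every output is a flow. We show by induction that the output is optimal if the optimum is at most $j$. Take the optimal flow $x$ and its tiling with $O(j)$ tiles. Contract each tile, and weight it by the cost of $x$ on the edges whose tail it contains. The resulting graph is planar, so it has a separator of $O(\sqrt j)$ tiles as in Section~\ref{se:prelim}.

Consider the branch that chooses these tiles. Each of them becomes a component without special edges and is solved optimally. On every other component, $x$ restricts to a flow of cost at most $2j/3$, so the recursive call returns an optimal flow. Hence this branch yields a flow of cost at most $c(x)$.

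\smallskip\noindent\textsf{Time complexity.} All networks in the recursion have size $O(m')$. A call with budget $j$ takes $(m')^{O(\sqrt j\log j)}$ time, excluding its recursive calls, and makes at most that many of them. Budgets decrease geometrically, so the total time is $(m')^{O(\sqrt p\log p)}=2^{O(\sqrt p\log^2p)}$. For plain networks it is $(m')^{O(\sqrt p)}=2^{O(\sqrt p\log p)}$. \qed
\end{proof}

\section{The Biconnected Case}\label{se:bico}
Let $G$ be biconnected with $k$ vertices of degree two, and let $p=k+b$. For use in Section~\ref{se:general}, we allow two kinds of \emph{constraints}:
\begin{itemize}
\item a set $C$ of degree-2 vertices, each of which must have angles $1$ and $3$;
\item at most one vertex that must lie on the external face, with a prescribed lower bound on its angle in that face.
\end{itemize}
Fix a reference edge and the corresponding rooted SPQR-tree.

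\smallskip\noindent{\bf Shapes.}
Representations of a pertinent graph $G_\nu$ will always have the poles $u,v$ on the external face. That face is bounded by two simple paths from $u$ to $v$, the left and the right \emph{side}. For a pole $w$, let $a_w$ be the sum of its internal angles. Let $r$ and $r'$ be the contributions to the external face of the edges and inner vertices of the left and right side, respectively. By (H1) and (H2),
\begin{equation}\label{eq:sides}
r+r'=-a_u-a_v.
\end{equation}
The triple $(a_u,a_v,r)$ is the \emph{shape} of the representation. It plays the role of the spirality of~\cite{DLV}, in a form close to that of~\cite{BLR}.

A representation of $G_\nu$ is \emph{admissible} if the non-pole vertices in $C$ satisfy their constraint, and $a_w=\deg_{G_\nu}(w)-1$ for each pole $w$ that has degree four in $G$. Admissibility passes from a node to its children. It also holds for the restrictions of any representation of $G$ that satisfies the constraints and has the reference edge on the external face.

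Let $k_\nu$ be the number of non-pole vertices of $G_\nu$ of degree two. The next lemma restates two observations of~\cite{DDLMO}.

\begin{lemma}\label{le:bound}
A representation of $G_\nu$ with $\beta$ bends has $|r|\le k_\nu+\beta$. If $\nu$ is not a Q-node, then $k_\nu+\beta\ge1$.
\end{lemma}
\begin{proof}
Along a side, only bends and degree-2 vertices contribute negatively, each at least $-1$. So $r,r'\ge-(k_\nu+\beta)$, and (\ref{eq:sides}) gives $r\le-r'\le k_\nu+\beta$.

For the second claim, the blocks of $G_\nu$ form a chain from $u$ to $v$. If all of them are edges, then $k_\nu\ge1$. Otherwise, take a block that contains a cycle. By (H2), its external face has at least four bends or vertices of degree two in the block. At most two of them are poles or cutvertices of $G_\nu$. \qed
\end{proof}

\smallskip\noindent{\bf Testing algorithm.}
For each node $\nu$ we compute a table $X_\nu$. It gives, for each shape, the minimum number of bends of an admissible representation of $G_\nu$ with that shape, or $\infty$ if this number exceeds $b$. By Lemma~\ref{le:bound}, only $O(p)$ shapes matter. For a Q-node, $X_\nu(0,0,r)=|r|$ for $|r|\le b$.

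For any other node, fix an embedding of $\skel^-(\nu)$. A representation of $G_\nu$ that induces this embedding consists of a representation for each child and a positive angle $\alpha$ for each corner of $\skel^-(\nu)$. Conditions (H1) and (H2), for the vertices and faces that are not internal to a child, read as follows.
\begin{itemize}
\item[(S1)] At each vertex $w$ of $\skel^-(\nu)$, the angles $\alpha$ and the values $a_w$ of the incident children sum to $4$.
\item[(S2)] In each face of $\skel^-(\nu)$, the terms $2-\alpha$ and the values $r$ or $r'$ of the incident sides of children sum to $4$, or to $-4$ in the external face.
\end{itemize}
These conditions, as well as the shape and admissibility of the result, depend on admissible representations of the children only through their shapes. An S-node or P-node has at most three children. Its table is therefore computed in polynomial time by trying all embeddings, angles, and shapes of the children.

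\begin{lemma}\label{le:R}
Let $\nu$ be an R-node. Given the tables of its children, $X_\nu$ can be computed in $2^{O(\sqrt p\log^2p)}n^{O(1)}$ time, and in $2^{O(\sqrt p\log p)}n^{O(1)}$ time if $b=0$.
\end{lemma}
\begin{proof}
Let $\mu_1,\dots,\mu_h$ be the children that are not Q-nodes. If $h>p$, all entries are $\infty$ by Lemma~\ref{le:bound}. So assume $h\le p$.

Every vertex of $\skel(\nu)$ has degree at least three, and hence is not in $C$. At each of its poles $w$, a child has degree one, or else it has degree two and $w$ has degree four in $G$. Thus admissibility forces $a_w=0$ or $a_w=1$, respectively. So the shape of a child is determined by its third entry, and we regard its table as a function of that entry.

Fix an embedding of $\skel(\nu)$ and a target shape $(a_u,a_v,r)$ that satisfies the admissibility condition at the poles. We build a variant of Tamassia's network~\cite{Tam}, with a node for each vertex and each face of $\skel(\nu)$. The two faces incident to the edge $uv$ stand for the two sides of $G_\nu$. The edges are as follows.
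\begin{itemize}
\item For each corner that is not next to the edge $uv$, an edge leads from its vertex to its face. It carries the angle $\alpha$, with cost $0$ on $\{1,2,3,4\}$ and $\infty$ elsewhere.
\item For each child $\mu$, an edge leads from the face on its left to the face on its right. It carries the third entry $z$ of the shape of $\mu$. Its cost is $X_\mu(z)$ if $\mu$ is a Q-node, and $X_\mu(z)+k_\mu+1$ otherwise.
\end{itemize}
The network is planar and has size $O(n+p)$. The edges of $\mu_1,\dots,\mu_h$ are special by Lemma~\ref{le:bound}, and all other edges are regular. If $b=0$, the network is plain.

We impose (S1) at the non-pole vertices and (S2) at the internal faces of $\skel^-(\nu)$. We also require that the internal angles at the poles sum to $a_u$ and $a_v$, and that the two sides contribute $r$ and $-a_u-a_v-r$. These last requirements imply the remaining cases of (S1) and (S2). By (\ref{eq:sides}), a child contributes $z$ to its left face and a constant minus $z$ to its right face. So each condition prescribes inflow minus outflow at one node, and this defines the demands.

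Flows of finite cost now correspond to valid choices of angles and of shapes for the children. The cost of a flow is the number of bends plus the constant $\Delta=\sum_{i=1}^h(k_{\mu_i}+1)\le k+p$. We apply Theorem~\ref{th:flow} with the bound $b+\Delta\le2p$, for both embeddings and all $O(p)$ target shapes. \qed
\end{proof}

\begin{theorem}\label{th:bico}
Let $G$ be a biconnected graph with constraints, with $k$ vertices of degree two, and let $p=k+b$. Within the time bounds of Lemma~\ref{le:R}, one can decide whether $G$ has a representation with at most $b$ bends that satisfies the constraints, and if so find one with the fewest bends.
\end{theorem}
\begin{proof}
Try every reference edge. If a vertex is required to lie on the external face, try only the edges incident to it. Compute the tables bottom-up, storing a representation for each finite entry. At the root, $G$ is the parallel composition of the reference edge and the pertinent graph of the child of the root. Treat it like a P-node, and check the remaining constraints, all of which concern the two poles. In total, $O(n^2)$ tables are computed. \qed
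\end{proof}

\section{The General Case}\label{se:general}
We reduce to blocks as in~\cite{DDLMO}, and include the proofs for completeness. Let $G$ be connected, with $k$ vertices of degree at most two, and let $p=k+b$.

\smallskip\noindent{\bf Block-cutvertex tree.}
Root the block-cutvertex tree of $G$ at a block. Each other block $B$ has a parent cutvertex $v$ and a parent block $B'$. We constrain the blocks as follows.
\begin{itemize}
\item[(C1)] A cutvertex that has degree two in each of two blocks has angles $1$ and $3$ in both.
\item[(C2)] For a non-root block $B$, the vertex $v$ lies on the external face of $B$, with an angle greater than $\deg_{B'}(v)$.
\end{itemize}

\begin{lemma}\label{le:glue}
The minimum number of bends of $G$ equals the minimum, over all roots, of the total number of bends in representations of the blocks that satisfy (C1) and (C2). Such representations can be combined in polynomial time.
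\end{lemma}
\begin{proof}
Given a drawing of $G$, choose as root a block with an edge on the external face. For each other block $B$, the connected graph $B'-v$ lies in the external face of $B$. This gives (C2). Condition (C1) holds because the two edges of either block lie in a single corner of the other.

Conversely, add the blocks top-down. At each cutvertex $v$, at most one child block is not a bridge, and we add that one first. Let $\alpha$ be the external angle at $v$ of the block being added. The current representation has a corner at $v$ whose angle $\alpha'$ satisfies $\alpha+\alpha'\ge6$:
\begin{itemize}
\item if the new block is a bridge, then $\alpha=4$, and some $\alpha'\ge2$ because $v$ currently has degree at most three;
\item otherwise, if $B'$ is a bridge, then $\alpha'=4$, and $\alpha\ge2$ by (C2);
\item in the remaining case, (C1) and (C2) give $\alpha=\alpha'=3$.
\end{itemize}
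Insert the block in this corner, and give the two new corners positive angles that sum to $\alpha+\alpha'-4$. Then (H1) holds. The sum of the contributions to the face that receives the block changes by $-(2-\alpha')+(8-\alpha-\alpha')+(-4-(2-\alpha))=0$. So (H2) holds as well. \qed
\end{proof}

\begin{lemma}\label{le:few}
If $G$ has a drawing with at most $b$ bends, then each block $B$ has at most $p$ vertices whose degree in $B$ is two.
\end{lemma}
\begin{proof}
For such a vertex $v$, let $G_v$ be the component of $G-E(B)$ that contains $v$. These components are pairwise disjoint. If $G_v$ is a single vertex, then $v$ has degree two in $G$. Otherwise, the lexicographically smallest or the lexicographically largest point in the drawing of $G_v$ differs from $v$. At most two segments leave that point, so it is a bend or a vertex of degree at most two in $G$. \qed
\end{proof}

\begin{theorem}\label{th:general}
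Let $G$ be an $n$-vertex planar 4-graph with $k$ vertices of degree at most two, let $b\ge0$ be an integer, and let $p=k+b$. A deterministic algorithm decides in $2^{O(\sqrt p\log^2p)}n^{O(1)}$ time whether $G$ has a planar orthogonal drawing with at most $b$ bends, and if so returns one with the fewest bends.
\end{theorem}
\begin{proof}
Connected components can be optimized separately and drawn side by side. Reject if some block violates the bound of Lemma~\ref{le:few}. Otherwise, for every root, apply Theorem~\ref{th:bico} with constraints (C1) and (C2) to each block that is not a bridge. The parameter of each call is at most $2p$. Combine the results by Lemma~\ref{le:glue}, and compare the total with $b$. \qed
\end{proof}

For $b=0$, the same proof uses the second bound of Lemma~\ref{le:R}.

\begin{corollary}\label{co:rect}
\rpt{} can be solved deterministically in time $2^{O(\sqrt k\log k)}n^{O(1)}$.
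\end{corollary}

\section{Lower Bounds}\label{se:lower}
We follow the scheme of Garg and Tamassia~\cite{GT}, as streamlined by Jansen et al.~\cite{Jan}, in which flipping a \emph{tendril} chooses the direction of an edge. For our bounds, the tendrils must have constant size and must also work without degree-2 vertices.

\smallskip\noindent{\bf Balanced orientations.}
An orientation of an edge-weighted graph is \emph{balanced} if the incoming weight equals the outgoing weight at every node. We reduce from \textsc{Not-All-Equal 3-Sat}, which is NP-complete. Under ETH it has no $2^{o(q)}$-time algorithm on formulas with $q$ clauses, by~\cite{IPZ} and the standard linear reduction from \textsc{3-Sat}.

\begin{lemma}\label{le:orient}
From a formula with $q$ clauses one can build, in polynomial time, a subgraph $\Lambda$ of an $O(q)\times O(q)$ grid, with edge weights in $\{1,2,4\}$, that has a balanced orientation if and only if the formula is not-all-equal satisfiable.
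\end{lemma}
\begin{proof}
For each clause, take an edge $\gamma\gamma'$ of weight $2$. For a variable with $j$ occurrences, take a cycle $s_1t_1\cdots s_jt_j$, where the edges $s_it_i$ have weight $2$ and the other edges have weight $4$. Let the $i$-th occurrence lie in the clause $\gamma\gamma'$. If it is positive, add the edges $s_i\gamma$ and $\gamma't_i$; if it is negative, add $s_i\gamma'$ and $\gamma t_i$. These edges have weight $2$.

The nodes of a variable can be balanced in exactly two ways, one for each direction of the cycle. Let \emph{true} be the one with $s_i\to t_i$. Then the edge of a literal enters $\gamma$ exactly if the literal is true, and its edge at $\gamma'$ does the opposite. So the edge $\gamma\gamma'$ can balance both its ends if and only if the three literals are not all equal.

The graph has maximum degree four. Draw it orthogonally, with crossings, on an $O(q)\times O(q)$ grid, by giving each node and edge a constant number of private rows and columns. Refine the grid by a constant factor. Wherever two edges of equal weight cross, replace a short piece of one of them with two parallel paths of half the weight. Finally, make every used grid point a node.

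A crossing now has two edges of weight $w$ and two of a different weight $w'$. The two pairs contribute values in $\{0,\pm2w\}$ and $\{0,\pm2w'\}$ to its balance, so each pair must contribute zero (this way of removing crossings is from~\cite{DLP}). Hence none of these changes affects the answer. \qed
\end{proof}

\smallskip\noindent{\bf Tendrils.}
The \emph{tendril} $T_h$ consists of:
\begin{itemize}
\item an \emph{inner path} $y\,a_0a_1\cdots a_{h+1}\,y'$;
\item an \emph{outer path} $y\,u_0v_0u_1v_1\cdots u_hv_h\,y'$;
\item the edges $a_iu_i$ and $a_{i+1}v_i$, for $0\le i\le h$.
\end{itemize}
Its internal faces are the quadrilaterals $a_ia_{i+1}v_iu_i$ and $h+2$ edge-disjoint triangles. These are $a_{i+1}v_iu_{i+1}$ for $i<h$, together with $ya_0u_0$ and $y'a_{h+1}v_h$.

The graph $T_h+yy'$ is triconnected. Indeed, if two deleted vertices lie on the same one of the two paths, then every remaining vertex lies on the other path or has a neighbor in its interior. Otherwise every remaining vertex reaches $y$ or $y'$ along its own path.

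\begin{theorem}\label{th:lower}
\ortho{} is NP-complete for graphs of minimum degree three, that is, for $k=0$. Under ETH, it cannot be solved in $2^{o(\sqrt p)}n^{O(1)}$ time, even on instances with $k=0$, and even on instances with $b=0$.
\end{theorem}
\begin{proof}
Membership in NP follows from Section~\ref{se:prelim}. Take $\Lambda$ from Lemma~\ref{le:orient}. Let the \emph{frame} be a grid with one cell centered at each point of the grid of $\Lambda$, surrounded by one more ring of cells. Each edge of $\Lambda$, of weight $w$, crosses one edge $st$ of the frame. Replace $st$ with a copy of $T_{17w}$ and the edges $sy$ and $y't$. Then suppress the four degree-2 vertices of the frame, which turns four cells into triangles.

The resulting graph $G_0$ has degrees three and four. Let $b_0$ be the number of triangles described so far; they are edge-disjoint. Let $G_1$ arise from $G_0$ by restoring the four suppressed vertices and subdividing the edge of each tendril triangle that lies on the outer path. Both graphs have $O(q^2)$ vertices, and $b_0=O(q^2)$. It suffices to prove that the following are equivalent:
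\begin{itemize}
\item[(1)] $\Lambda$ has a balanced orientation;
\item[(2)] $G_1$ has a drawing without bends;
\item[(3)] $G_0$ has a drawing with at most $b_0$ bends.
\end{itemize}

\smallskip\noindent\textsf{(1)$\Rightarrow$(2).} Give the frame its usual angles. Embed each tendril with its inner path facing the cell at the head of the oriented edge. All internal faces of a subdivided tendril are 4-cycles; give their corners angle $1$. At $y$ and $y'$, use angle $2$ on the side of the inner path and angle $1$ on the other side. The remaining angles follow from (H1).

The inner path of $T_h$ now contributes $h$ to its cell, one for each of $a_1,\dots,a_h$. The outer path contributes $2-(h+2)=-h$, from $y$, $y'$, and the subdivision vertices. Since the orientation is balanced, (H2) holds in every cell.

\smallskip\noindent\textsf{(2)$\Rightarrow$(3).} Suppress the degree-2 vertices. Each leaves at most one bend.

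\smallskip\noindent\textsf{(3)$\Rightarrow$(1).} The frame, with its degree-2 vertices suppressed, is triconnected, and so is each $T_h+yy'$. Hence the embedding is fixed up to reflection, flips of the tendrils, and the choice of the external face.

Every triangle needs a bend. So each triangle has exactly one, and there are no other bends. Since all degrees are at least three, every corner contributes $0$ or $1$. By (H2), the external face therefore has at least four bends. So it is not a triangle or a quadrilateral of a tendril.

By (H2) again, each tendril triangle has three angles equal to $1$, and its bend contributes $+1$ to it. Consequently, a bend can contribute only $-1$ to a quadrilateral. Each quadrilateral thus has four angles equal to $1$ and no bend.

Now consider the two cells next to a tendril $T_h$. The vertices $a_1,\dots,a_h$ contribute $1$ each to the cell of the inner path. The edges $v_iu_{i+1}$ contribute $-1$ each to the cell of the outer path. On either path, $y$ and $y'$ contribute $0$ or $1$ each, the first and last edges contribute $0$ or $-1$ each, and nothing else contributes. So the two paths contribute $h$ and $-h$, respectively, up to an error of at most $2$.

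Orient each edge of $\Lambda$ toward the cell of the inner path. Consider the cell of a node of $\Lambda$, and let $D$ be the incoming minus the outgoing weight of that node. The four frame vertices of the cell have degree four and contribute $4$ in total. Its frame edges have no bends, and it is incident to at most four tendrils. All contributions sum to $4$ or $-4$, so $|17D|\le8+4\cdot2=16$. Hence $D=0$.

\smallskip
The instance $(G_0,b_0)$ has $k=0$, the instance $(G_1,0)$ has $b=0$, and both have $p=O(q^2)$. The theorem follows. \qed
\end{proof}

\appendix
\section{Additional Material for Section~\ref{se:flow}}\label{se:app}

We prove Lemma~\ref{le:kernel}. Replace all costs above $p$ with $\infty$; this keeps regular edges regular. Compute a base flow $g$, rejecting as described in Section~\ref{se:flow}. Let $Z$ consist of the special edges and the regular edges with $c_e(g_e)>0$, so that $|Z|\le2p$. If $Z$ is empty, then $g$ has cost zero and we are done.

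\smallskip\noindent{\bf Step 1: Proximity.}
Suppose that $N$ has a flow of cost at most $p$. Let $x$ be an optimal flow that minimizes $\sum_e|x_e-g_e|$. Decompose the circulation $x-g$ into simple unit cycles that agree with it in sign. If such a cycle $\gamma$ avoided the special edges, convexity would give
\[c(x-\gamma)-c(x)\le\bar c(g)-\bar c(g+\gamma)\le0,\]
contrary to the choice of $x$. So the number of cycles is at most the sum of $|x_e|+|g_e|$ over the special edges, which is at most $2p$. Therefore $|x_e-g_e|\le2p$ for every edge $e$.

\smallskip\noindent{\bf Step 2: A digraph with few terminal arcs.}
For $e\notin Z$, the function $\delta\mapsto c_e(g_e+\delta)$ is convex and vanishes at $0$. Replace $e$ with parallel unit-capacity arcs in both directions, whose costs are the successive finite increments of this function. Replace each $e\in Z$ with $2p$ unit-capacity \emph{terminal arcs} of cost zero in each direction. Let $B$ be the set of terminal arcs, so that $|B|\le8p^2$. For each terminal arc, add an opposite unit-capacity \emph{penalty arc} of cost $p+1$. The resulting digraph is planar.

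For $X\subseteq B$, let $f(X)$ be the minimum cost of a circulation that uses exactly the terminal arcs in $X$. The penalty arcs ensure that
\[f(X)\le\theta:=(p+1)|B|.\]
Such a circulation can be chosen as a sum of at most $|X|$ simple cycles, since cycles that avoid $X$ can be dropped.

A set $X$ prescribes the values $x_e-g_e$ for all $e\in Z$. The minimum cost of the edges outside $Z$, over all flows with these values, equals $f(X)$ whenever either number is at most $p$. By Step~1, it is enough to shrink the digraph while preserving planarity and $\min\{f(X),p+1\}$ for all $X$.

\smallskip\noindent{\bf Step 3: Removing capacities.}
Each non-terminal arc will be either \emph{bounded}, with capacity one, or \emph{unbounded}. Initially all are bounded. We show that, as long as more than $|B|^3\theta^2$ arcs are bounded, we can find one that can be made unbounded without changing $f$.

For a bounded arc $a$, let $a'$ be a new parallel copy with the same cost. Let $f(X+a')$ be the minimum cost of a circulation that uses $a'$ once and exactly the terminal arcs in $X$. Call $a$ \emph{critical for $X$} if $f(X+a')<f(X)$.

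If making $a$ unbounded decreases $f(X)$, it creates a simple negative cycle through $a$ in the residual graph of an optimal circulation. Augmenting once along this cycle shows that $a$ is critical. So we need an arc that is critical for no $X$.

\smallskip\noindent\emph{Claim 1. At most $|B|\theta$ arcs are critical for a given $X$.}

Let $S$ be an optimal circulation for $X$. Its residual graph, taken on the non-terminal arcs, has no negative cycle, and every simple path in it costs at least $-f(X)$. Let $y(v)\in[-\theta,0]$ be the least cost of a residual path ending at $v$, and put
\[\hat c(a)=\cost(a)+y(\tail\,a)-y(\head\,a).\]
Then $\hat c(a)\ge0$ on non-terminal arcs with spare capacity, and $\hat c(a)\le0$ on those that carry flow. If $\hat c(a)\ge0$, then $y$ still certifies the optimality of $S$ after $a'$ is added, so $a$ is not critical. Hence every critical arc is saturated and has $\hat c(a)\le-1$. By flow conservation,
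\[\sum_{a\notin B}S_a\hat c(a)=f(X)-\sum_{a\in X}\bigl(y(\tail\,a)-y(\head\,a)\bigr)\ge-|B|\theta .\]
All terms on the left are non-positive, which proves Claim~1.

\smallskip\noindent\emph{Claim 2. Let $\mathbb K=\mathbb Q(t)$. In polynomial time one can compute a vector $\phi(a)\in\mathbb K^{|B|^2\theta}$ for each bounded arc $a$, such that for every $X$ there is a $\mathbb K$-linear map $L_X$ with $L_X\phi(a)\ne0$ exactly when $a$ is critical for $X$.}

Let $A$ consist of the bounded arcs and of $|B|+1$ unit-capacity copies of each unbounded arc. This many copies suffice to attain $f(X)$ and $f(X+a')$. Let $A'$ consist of all the copies $a'$. The digraph on $A\cup B\cup A'$ is planar. For $Y\subseteq B\cup A'$, call a set $S$ of arcs a \emph{$Y$-circulation} if $S\setminus A=Y$ and $S$ has equal in-degree and out-degree at each node. Write $f(Y)$ for the minimum cost of a $Y$-circulation, or $\infty$ if there is none. This agrees with the earlier notation.

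In each component, choose integer arc weights $\omega$ whose signed sum counterclockwise around every internal face is $1$. To do so, put $\omega=0$ on a spanning tree, and solve for the other weights along the dual spanning tree, starting from its leaves. The weights are polynomially bounded. Every simple cycle of the underlying multigraph then has a non-zero signed sum, namely plus or minus the number of faces it encloses.

It follows that the $Y$-circulation minimizing $(\cost,\omega)$ lexicographically is unique. Indeed, if $S$ and $S'$ were two minimizers, take a simple cycle $\gamma$ that agrees in sign with $S'-S$. Both $S+\gamma$ and $S'-\gamma$ are $Y$-circulations, and one of them would be smaller.

Identify the arcs with distinct positive integers. With a second indeterminate $z$, define the matrix
\[W[i,j]=\begin{cases}z^{\cost(i)}\,t^{\omega(i)}/(i+j)&\text{if }\head\,i=\tail\,j,\\0&\text{otherwise.}\end{cases}\]
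Up to permuting its rows and columns, a principal submatrix $W[S]$ is block diagonal. The block of a node has the arcs of $S$ entering that node as rows, and those leaving it as columns. Every square submatrix of the Cauchy matrix $(1/(i+j))$ is non-singular. So $\det W[S]$ is a non-zero rational multiple of $z^{\cost(S)}t^{\omega(S)}$ if all blocks are square, and is zero otherwise.

Let $I_A$ be the diagonal $0/1$ matrix with ones on $A$, and put
\[D(Y)=\det\,(W+I_A)[A\cup Y]=\sum_{S\subseteq A}\det W[S\cup Y].\]
The term of the unique minimizer cannot cancel. So the \emph{order} of $D(Y)$, that is, the least exponent of $z$ in it, equals $f(Y)$.

In particular, $D(\emptyset)$ has order zero and is invertible in the power series ring $\mathbb K[[z]]$. Let $M$ be the Schur complement of the block $A$ in $W+I_A$. It is indexed by $B\cup A'$, has entries in $\mathbb K[[z]]$, and satisfies $D(Y)=D(\emptyset)\det M[Y]$. Thus $\det M[Y]$ also has order $f(Y)$. Now expand along the row and column of $a'$:
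\[\det M[X+a']=M[a',a']\det M[X]-\sum_{i,j\in X}\mathrm{adj}(M[X])_{ij}\,M[a',i]\,M[j,a'].\]
The first term has order at least $f(X)$. Hence $a$ is critical for $X$ if and only if the sum is non-zero modulo $z^{f(X)}$.

Let $\phi(a)$ list the first $\theta$ coefficients of the series $M[a',i]M[j,a']$, for all $i,j\in B$. Since $f(X)\le\theta$, the sum modulo $z^{f(X)}$ is a $\mathbb K$-linear function of $\phi(a)$, and this function depends only on $X$. It is the required map $L_X$.

By Cramer's rule, the entries of $M$ are quotients of polynomials in $z$ and $t$ of polynomial degree and bit size, computable in polynomial time. So the vectors $\phi(a)$, and linear dependencies among them, can be computed in polynomial time. This proves Claim~2.

\smallskip
Now repeat the following $|B|\theta$ times: among the bounded arcs not yet set aside, choose some whose vectors form a basis of the span of all their vectors, and set them aside. Each round sets aside at most $|B|^2\theta$ arcs, so some bounded arc $a$ is left. Its vector lies in the span of each of the chosen bases. If $a$ were critical for some $X$, then by Claim~2 each basis would contain another arc critical for $X$. This contradicts Claim~1.

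We make $a$ unbounded and start again. Eventually only $p^{O(1)}$ arcs are bounded.

\smallskip\noindent{\bf Step 4: Removing unbounded arcs.}
Delete the penalty arcs, which no circulation of cost at most $p$ uses. Let $T$ be the set of endpoints of terminal and bounded arcs. The flow on the unbounded arcs decomposes into cycles and paths between nodes of $T$. So these arcs matter only through the distances of at most $p$ that they define on $T$.

Fix a shortest path for each such distance; it has at most $p$ arcs of positive cost. Delete all unbounded arcs of positive cost that lie on none of these paths, and add the endpoints of the remaining ones to $T$. We still have $|T|=p^{O(1)}$.

The unbounded arcs of cost zero now matter only through the reachability that they define on $T$. Contract their strongly connected components, placing a contracted node in $T$ if it contains a node of $T$. The zero-cost unbounded arcs that are not loops then form an acyclic digraph. Give its $i$-th arc the length $2^i$. Keep only the arcs of the unique shortest path for each reachable pair in $T$.

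By acyclicity and uniqueness, two kept paths are disjoint or meet in a single subpath. A non-isolated node outside $T$ whose in-degree or out-degree exceeds one is an end of such a subpath, so there are $O(|T|^4)$ of these nodes. Suppress or delete all other nodes outside $T$. Every remaining zero-cost unbounded arc lies on one of the at most $|T|^2$ kept paths. The result is therefore a planar digraph of size $p^{O(1)}$, with the same values $\min\{f(X),p+1\}$.

\smallskip\noindent{\bf Step 5: The network $N'$.}
Turn each non-terminal arc into a regular edge with linear cost, on the range $[0,1]$ if it is bounded and on $[0,|B|]$ otherwise. Replace the terminal arcs of each $e\in Z$ with one edge that carries $\delta\in[-2p,2p]$ at cost $c_e(g_e+\delta)$. If $e$ is regular, this cost has a zero in the range, because $c_e(g_e)\le p$. If $e$ is special, let the edge carry $g_e+\delta$ instead, and adjust the demands of its endpoints by $\pm g_e$. Here $|g_e|\le p$, and the edge is special again. All other demands are zero.

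Finally, replace each node with a path that has one node for each incident edge end, in cyclic order, and put its demand on one of these nodes. The path edges have cost zero on a sufficiently large range of size $p^{O(1)}$. The resulting network $N'$ is planar and loopless, has maximum degree three, and is plain if $N$ is.

By Steps~1--4, $N$ and $N'$ have the same optimum whenever either optimum is at most $p$. In that case, the values of an optimal flow of $N'$ on $Z$ extend to an optimal flow of $N$ by one convex min-cost flow computation. This proves Lemma~\ref{le:kernel}. \qed

\end{document}
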